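\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\CDPB}{\mathsf{CD}\text{-}\mathsf{PB}}
\newcommand{\DPB}{\mathsf{D}\text{-}\mathsf{PB}}
\newcommand{\SUS}{\mathsf{SUS}}
\newcommand{\JI}{\mathsf{JI}}
\newcommand{\LwCA}{\mathsf{L}_{\omega_1,\omega}\text{-}\mathsf{CA}}
\newcommand{\DCA}{\Delta^1_1\text{-}\mathsf{CA}_0}
\newcommand{\AC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\wAC}{\text{weak-}\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\DC}{\Sigma^1_1\text{-}\mathsf{DC}_0}
\newcommand{\HYP}{\mathit{HYP}}
\newcommand{\ck}{\omega_1^{ck}}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
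\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Suslin's theorem and determined Borel sets in reverse math}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Suslin's theorem, that every set which is both analytic and coanalytic is Borel, is not provable in $\DC$, although it holds in the minimum $\omega$-models of $\ACA$ and $\DC$. Together with closure of the Borel sets under countable unions, it forms a theory of hyperarithmetic analysis incomparable with $\DC$. Our counterexample is an $\omega$-model in which every completely determined Borel set has the property of Baire ($\CDPB$), while a determined Borel set well-orders the reals. The same method gives an $\omega$-model of $\CDPB$ in which weak $\Sigma^1_1$ choice fails. In particular $\LwCA$ is strictly weaker than weak $\Sigma^1_1$ choice. Finally, the property of Baire for $\Delta^1_1$ sets is strictly weaker than $\ATR$, while a weak form of it for analytic sets is equivalent to $\ATR$.
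\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics classifies theorems by the set existence axioms needed to prove them in second-order arithmetic; see \cite{sosa}. The classical theory of Borel and analytic sets is usually developed in $\ATR$. Close to $\ATR$, but unable to prove it, are the \emph{theories of hyperarithmetic analysis}. The best known of these, from strongest to weakest, are $\DC$, $\AC$, $\DCA$, $\wAC$, $\LwCA$ and $\JI$. This paper concerns the descriptive set theory that is available at their level.

The bare statement that every Borel code decides the membership of some real already implies $\ATR$ \cite{DFSW}. To get past this obstacle, Astor, Dzhafarov, Montalb\'an, Solomon and Westrick \cite{ADMSW} restricted attention to \emph{completely determined} codes, in which every real can be evaluated at every node. They proved that the property of Baire for such codes, $\CDPB$, lies strictly between $\LwCA$ and $\ATR$ and fails in $\HYP$. Measure was treated by Westrick \cite{West}, and the Borel sets of $\HYP$ by Towsner, Weisshaar and Westrick \cite{TWW}. Two of the questions at the end of \cite{ADMSW} are our starting point. One asks which theories of hyperarithmetic analysis follow from $\CDPB$. The other asks whether the theory changes if one uses \emph{determined} codes, for which we only require that the membership game of each real has a winner.

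The determined Borel sets turn out to be exactly the $\Delta^1_1$ sets. So the second question is a question about one of the founding results of descriptive set theory, Suslin's theorem:
\begin{center}
$\SUS$: ``Every set that is both analytic and coanalytic\\ is a completely determined Borel set.''
\end{center}
This is provable in $\ATR$ \cite[Section V.3]{sosa}. By the main theorem of \cite{TWW} it holds in $\HYP$, and we will see that it even holds in the model of arithmetic sets. One might therefore expect a modest amount of choice to prove it. Our first main theorem says otherwise.

\begin{theorem}\label{thm:A}
There is an $\omega$-model of $\DC+\CDPB$ in which $\SUS$ fails. In this model, some function $F:2^\omega\to2^\omega$ with an arithmetic graph is not Borel, and some determined Borel set well-orders $2^\omega$.
\end{theorem}

Closure of the completely determined Borel sets under the operation of countable union is equivalent to $\LwCA$ \cite[Section 3]{ADMSW}. Thus $\SUS+\LwCA$ expresses that the $\Delta^1_1$ sets form the $\sigma$-algebra of Borel sets.

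\begin{theorem}\label{thm:B}
$\SUS+\LwCA$ is a theory of hyperarithmetic analysis. It implies $\DCA$ and is incomparable with $\DC$.
\end{theorem}

The theories of hyperarithmetic analysis studied so far have been consequences of $\DC$ (see the survey in \cite[Section 2]{Hash}). We know of no earlier example from ordinary mathematics that is not.

Our second main theorem addresses the first question.

\begin{theorem}\label{thm:C}
There is an $\omega$-model of $\CDPB$ in which $\wAC$ fails. In particular, $\LwCA$ does not imply $\wAC$.
\end{theorem}

The principle $\LwCA$ was introduced, under the name $\mathsf{CDG}$-$\mathsf{CA}$, by Montalb\'an \cite{Mont}, who separated it from $\JI$. Its derivation from $\wAC$ is the one implication in \cite[Figure 1]{ADMSW} not marked there as strict. In $\omega$-models, $\wAC$ follows from Jullien's indecomposability theorem \cite{Nee}, from the arithmetic Bolzano--Weierstrass theorem \cite{Con}, and from Halin's infinite ray theorem \cite{BGS}. Therefore $\CDPB$ is incomparable with each of these, and with every theory between $\wAC$ and $\DC$.

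Let $\DPB$ be the statement that every determined Borel set has the property of Baire. It is a different principle from $\CDPB$, but it still avoids $\ATR$.

\begin{theorem}\label{thm:D}
$\DPB$ implies $\CDPB+\DCA$, but does not follow from $\CDPB+\DC$. There is an $\omega$-model of $\SUS+\DPB+\DC$ in which $\ATR$ fails.
\end{theorem}

One step further, at the analytic sets, $\ATR$ becomes unavoidable.

\begin{theorem}\label{thm:E}
Over $\ACA$, $\ATR$ is equivalent to the statement that every analytic subset of $2^\omega$ is either meager or comeager in some basic open set. Also, $\ATR$ follows from the statement that every analytic set is either null or has a closed subset of positive measure.
\end{theorem}

Aguilera, Kouptchinsky and Yokoyama \cite{AKY} recently showed that, over $\ATR$, Lebesgue regularity of analytic sets is equivalent to $\Sigma^1_1$ induction. Theorem \ref{thm:E} shows that their base theory is itself a consequence of regularity (Corollary \ref{cor:AKY}).

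\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,semithick,yscale=1.05]
\node (ATR) at (0,0) {$\ATR$};
\node (DC) at (3.4,0) {$\DC$};
\node (D) at (-3.4,-1) {$\DPB$};
\node (S) at (0,-1) {$\SUS+\LwCA$};
\node (AC) at (3.4,-1) {$\AC$};
\node (CA) at (0,-2) {$\DCA$};
\node (W) at (0,-3) {$\wAC$};
\node (CD) at (-3.4,-3) {$\CDPB$};
\node (L) at (0,-4) {$\LwCA$};
\node (J) at (0,-5) {$\JI$};
\draw (ATR)--(D); \draw (ATR)--(S); \draw (ATR)--(AC); \draw (DC)--(AC);
\draw (D)--(CA); \draw (S)--(CA); \draw (AC)--(CA); \draw (CA)--(W);
\draw (W)--(L); \draw (L)--(J); \draw (D)--(CD); \draw (CD)--(L);
\end{tikzpicture}
\caption{Every implication shown is strict. The new results concern $\SUS$, $\DPB$, and the arrow from $\wAC$ to $\LwCA$.}
\end{figure}

The models for Theorems \ref{thm:A} and \ref{thm:C} come from a single sequence of trees, each with one distinguished path. We build it by Steel's forcing with tagged trees \cite{Steel}, the method behind most separations in this area \cite{VW,Mont,Nee,Con}. There are two new steps. We show that no set obtained from the paths computes an unbounded part of the model to which they are added. We then show that an extension with this property adds no solutions to transfinite recursions. The first property resembles one of Harrington's arithmetic singletons (see \cite{Ger}). To obtain the property of Baire we adapt the polling argument of \cite{ADMSW}.

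Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:det} relates determined codes to Suslin's theorem. Section \ref{sec:closed} gives a criterion for an $\omega$-model to satisfy $\CDPB$, and Section \ref{sec:tag} develops the forcing. Theorems \ref{thm:C}, \ref{thm:A} and \ref{thm:B}, \ref{thm:D}, and \ref{thm:E} are proved in Sections \ref{sec:weak}, \ref{sec:dc}, \ref{sec:atr} and \ref{sec:analytic} respectively. Section \ref{sec:q} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Borel codes}

We write $\lambda$ for the empty string, $\preceq$ for the initial segment relation, and $T_\sigma$ for $\{\tau:\sigma\concat\tau\in T\}$. A path through a tree is always infinite. Open subsets of $2^\omega$ are coded by sets of binary strings, and $X$ \emph{meets} such a set if it has an initial segment in it. We identify $2^\omega\times2^\omega$ with $2^\omega$ through the join. The $e$th Turing functional is $\Phi_e$.

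We follow \cite{ADMSW} for Borel sets. A \emph{Borel code} is a well-founded tree $T$ whose leaves are labeled with clopen sets and whose other nodes are labeled $\cup$ or $\cap$. An \emph{evaluation map} for $X$ is a function $e:T\to\{0,1\}$ which takes value $1$ at a leaf iff $X$ is in its label, at a union node iff some child has value $1$, and at an intersection node iff all children do. We write $X\in|T|$ if $e(\lambda)=1$ and $X\notin|T|$ if $e(\lambda)=0$. The code is \emph{completely determined} if each $X$ has an evaluation map.

A \emph{Baire approximation} to a set $A$ consists of disjoint open sets $U,V$ with dense union and a sequence of dense open sets $D_n$, such that $U\cap\bigcap_nD_n\subseteq A$ and $V\cap\bigcap_nD_n$ is disjoint from $A$. The principle $\CDPB$ says that every completely determined Borel set has a Baire approximation.

\subsection{Hyperarithmetic analysis}

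Our base theory is $\ACA$. It proves arithmetic transfinite induction, so in it evaluation maps are unique when they exist. We identify an $\omega$-model with its second-order part. If $\alpha$ is a linear order and $\beta\in\alpha$, then $Y_\beta=\{n:\langle n,\beta\rangle\in Y\}$ and $Y^\beta=\{\langle n,\gamma\rangle\in Y:\gamma<_\alpha\beta\}$.

A \emph{formula} of $L_{\omega_1,\omega}$ is a Borel code whose leaves are labeled true or false. The principle $\LwCA$ says that for each sequence $\langle\phi_n\rangle$ of completely determined formulas, $\{n:\phi_n\text{ is true}\}$ exists. The schemes $\wAC$ and $\DC$ are, respectively,
\begin{align*}
\forall n\,\exists!Y\,\eta(n,Y)&\rightarrow\exists Y\,\forall n\,\eta(n,Y_n),\\
\forall n\,\forall X\,\exists Y\,\eta(n,X,Y)&\rightarrow\exists Y\,\forall n\,\eta(n,Y^n,Y_n),
\end{align*}
for arithmetic $\eta$ with parameters. In the second scheme it is equivalent to allow $\Sigma^1_1$ formulas.

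A theory is a \emph{theory of hyperarithmetic analysis} if it holds in every $\HYP(Z)=\{X:X\leq_hZ\}$ and all its $\omega$-models are closed under $\leq_h$. Both $\DC$ \cite[VIII.4.11]{sosa} and $\LwCA$ \cite{Mont} are such theories.

\subsection{Jump hierarchies and pseudo-ordinals}

A \emph{jump hierarchy over $Z$} along $\alpha$ is a set $Y$, with columns indexed by $\alpha$, such that $Y_\beta=(Z\oplus Y^\beta)'$ for all $\beta\in\alpha$. Over $\ACA$, $\ATR$ is equivalent to the existence of these along all well-orders. We write $\alpha\uhr\beta$ for the initial segment of $\alpha$ below $\beta$.

Fix a \emph{Harrison order} $L$ \cite{Har}. This is an ill-founded computable linear order on $\omega$ with no hyperarithmetic descending sequence. Its well-founded part has type $\ck$, and we identify that part with the ordinals below $\ck$. Its elements are called \emph{standard}. No jump hierarchy along all of $L$ is hyperarithmetic. For standard $\beta$, let $Z^{(\beta)}$ be the jump hierarchy over $Z$ along $L\uhr\beta$. If $\omega_1^Z=\ck$, then $X\leq_hZ$ iff $X\leq_TZ^{(\beta)}$ for some standard $\beta$. These facts relativize; see \cite{Sacks}.

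\subsection{Genericity}

Let $\cH$ be the space of paths through a computable tree without leaves, for example $2^\omega$. A basic open set $[p]$ \emph{forces} $B\subseteq\cH$, written $p\Vdash B$, if $B$ is comeager in $[p]$. We use three standard facts about Cohen forcing (see \cite[Section IV.3]{Sacks} and \cite{Kec}), whose proofs are the same in every such space.
\begin{enumerate}
\item[(G1)] If $\langle B_n\rangle$ is uniformly $\Delta^1_1(Z)$, then $\{(p,n):p\Vdash B_n\}$ is $\Delta^1_1(Z)$.
\item[(G2)] The set of $g$ with $\omega_1^{Z\oplus g}=\omega_1^Z$ is comeager.
\item[(G3)] Every nonmeager $\Delta^1_1(Z)$ set has an element in $\HYP(Z)$.
\end{enumerate}
Call $g$ \emph{fully generic over $Z$} if $g$ lies in every comeager $\Delta^1_1(Z)$ set and $\omega_1^{Z\oplus g}=\omega_1^Z$. Comeager many $g$ are of this kind. Such a $g$ belongs to a $\Delta^1_1(Z)$ set iff some neighborhood of $g$ forces that set. A real $G\in2^\omega$ is \emph{$\Delta^1_1(Z)$-generic} if it meets every dense set of strings in $\HYP(Z)$. In that case $G\notin\HYP(Z)$, and each $p\concat G$ is also $\Delta^1_1(Z)$-generic. Fully generic reals are $\Delta^1_1(Z)$-generic.

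\begin{proposition}[folklore]\label{prop:nopath}
If $g$ is fully generic over $Z$, then every tree in $\HYP(Z)$ with a path in $\HYP(Z\oplus g)$ has a path in $\HYP(Z)$.
\end{proposition}

\begin{proof}
The path is computed by some $\Phi_e$ from the jump hierarchy over $Z\oplus g$ along a $Z$-computable well-order. The set of $g^*$ for which the same procedure gives a path is $\Delta^1_1(Z)$. It contains $g$, so it is nonmeager. Apply (G3).
\end{proof}

\section{Determined Borel codes and Suslin's theorem}\label{sec:det}

The following notion was proposed in \cite{ADMSW} and studied for $\HYP$ in \cite{TWW}.

\begin{definition}
A \emph{strategy} for $X$ in a Borel code $T$ is a partial function $f:T\to\{0,1\}$ which is defined at $\lambda$, is correct at the leaves in its domain, and satisfies the following. If $\sigma$ is a union node of value $1$ or an intersection node of value $0$, then some child of $\sigma$ has the same value. If $\sigma$ is a union node of value $0$ or an intersection node of value $1$, then every child of $\sigma$ has the same value. The code is \emph{determined} if every $X$ has a strategy.
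\end{definition}

Two strategies for $X$ agree at $\lambda$, because a disagreement could be followed along a path. So a determined code defines a set, and this agrees with $|T|$ when $T$ is completely determined.

An \emph{analytic code} is a tree $S$ of pairs $(p,\sigma)\in2^{<\omega}\times\omega^{<\omega}$ of equal length. It defines the set of $X$ for which $S^X=\{\sigma:(X\uhr|\sigma|,\sigma)\in S\}$ has a path. In $\ACA$ every $\Sigma^1_1$ formula is equivalent to one of this form \cite[V.1.4]{sosa}. A \emph{witness} for $X$ in a pair $(S_0,S_1)$ is a path through $S_0^X$ or $S_1^X$. The pair is \emph{complementary} if, for each $X$, exactly one of these two trees has a path. The set defined by $S_1$ is then called $\Delta^1_1$. Formally, $\SUS$ says that every $\Delta^1_1$ set has a completely determined Borel code.

The next proposition formalizes a known argument. Borel sets were described by games in \cite{Bla}, and the analogous theorem for generalized Baire space is in \cite{MV}.

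\begin{proposition}[$\ACA$]\label{prop:det}
A set has a determined Borel code iff it is $\Delta^1_1$.
\end{proposition}

\begin{proof}
The existence of a strategy with a given value at $\lambda$ is $\Sigma^1_1$, which gives one direction.

Let $(S_0,S_1)$ be complementary, with both trees nonempty. A \emph{position} is a triple $(p,\sigma,\tau)$ with $(p,\sigma)\in S_1$ and $(p,\tau)\in S_0$. Let $T$ be the tree obtained by unfolding, from $B(\lambda,\lambda,\lambda)$, the equations
\[
B(p,\sigma,\tau)=\bigcup_{j<2,\ a\in\omega}\Big(C(p\concat j,\sigma\concat a)\cap\bigcap_bB(p\concat j,\sigma\concat a,\tau\concat b)\Big).
\]
Here $b$ ranges over the numbers that give a position, and $C(q,\rho)$ is a leaf labeled $[q]$ if $(q,\rho)\in S_1$ and $\emptyset$ otherwise. A path through $T$ would give a real lying in both analytic sets, so $T$ is well-founded.

Suppose $g$ is a path through $S_1^X$. Give value $1$ to each node $B(X\uhr n,g\uhr n,\tau)$, to its child with $(j,a)=(X(n),g(n))$, and to the leaf attached to that child. This is a strategy.

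Suppose instead that $g$ is a path through $S_0^X$. Give value $0$ to each node $B(X\uhr n,\sigma,g\uhr n)$, to all its children, and to those attached leaves whose labels omit $X$. If the leaf of the child $(j,a)$ contains $X$, then $j=X(n)$ and $b=g(n)$ gives a position, whose node has value $0$. So this too is a strategy.
\end{proof}

Thus $\SUS$ says that every determined Borel set has a completely determined code, and $\DPB$ says that every $\Delta^1_1$ set has a Baire approximation. In particular $\ATR$ proves $\SUS$, $\SUS+\CDPB$ proves $\DPB$, and $\DPB$ proves $\CDPB$.

\begin{proposition}[$\ACA$]\label{prop:DCA}
Each of $\DPB$ and $\SUS+\LwCA$ implies $\DCA$.
\end{proposition}

\begin{proof}
Suppose $\phi(n)$ and $\neg\phi(n)$ are both equivalent to $\Sigma^1_1$ formulas. Then the union $A$ of the sets $[0^n1]$ such that $\phi(n)$ holds is $\Delta^1_1$. If $(U,V,\langle D_k\rangle)$ is a Baire approximation to $A$, then $\phi(n)$ holds iff $U$ intersects $[0^n1]$. If $T$ is a completely determined code for $A$, evaluate its leaves at $0^n10^\omega$. This gives a sequence of completely determined formulas whose $n$th term is true iff $\phi(n)$ holds.
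\end{proof}

To verify $\SUS$ in a model we need a supply of completely determined codes. In \cite{ADMSW,TWW} these come from decorating trees. We use instead recursions that stop once they have found what they are looking for.

\begin{lemma}[$\ACA$]\label{lem:code}
Let $\theta$ and $\psi$ be arithmetic formulas, possibly with parameters, and let $\alpha$ be a well-order. There is a Borel code $T$ with the following property. If $Y$ has columns indexed by $\alpha$ and $Y_\beta=\{n:\theta(n,\beta,X,Y^\beta)\}$ for all $\beta\in\alpha$, then $X$ has an evaluation map in $T$, and $X\in|T|$ iff $\psi(X,Y)$.
\end{lemma}

\begin{proof}
Push all negations down to atomic formulas, and add a top element $*$ to $\alpha$. Each node of $T$ carries a pair $(\chi,\beta)$, where $\chi$ is a numerical instance of a subformula of $\theta$, $\neg\theta$ or $\psi$. It stands for the statement $\chi(X,Y^\beta)$. The root carries $(\psi,*)$.

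Disjunctions and existential quantifiers give union nodes, and conjunctions and universal quantifiers give intersection nodes. Their children carry the immediate subformulas, with the same $\beta$. A literal that does not mention $Y$ defines a clopen set of reals $X$, and gives a leaf. The literal $\langle n,\gamma\rangle\in Y$ gives a node with the single child $(\theta(n,\gamma,X,Y),\gamma)$ if $\gamma<_\alpha\beta$, and a false leaf otherwise. Its negation is treated dually.

Along a path the formula gets shorter except when $\beta$ drops, so $T$ is well-founded. Given $X$ and $Y$, assign to each node the truth value of its statement. Only finitely many formulas are involved, so this assignment is arithmetic, and it is an evaluation map.
\end{proof}

\begin{lemma}[$\ACA$]\label{lem:stop}
Let $(S_0,S_1)$ be complementary, $\alpha$ a well-order and $Z$ a set. Suppose that for each $X$ there are $\beta\in\alpha$ and a jump hierarchy $H$ over $X\oplus Z$ along $\alpha\uhr\beta$ such that $X\oplus Z\oplus H$ computes a witness for $X$. Then the set defined by $S_1$ has a completely determined Borel code.
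\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:code} to the following recursion. Put $Y_\beta=\emptyset$ if $X\oplus Z\oplus Y^\gamma$ computes a witness for $X$ for some $\gamma\leq_\alpha\beta$. Otherwise put $Y_\beta=(X\oplus Z\oplus Y^\beta)'$. Let $\psi$ say that $X\oplus Z\oplus Y$ computes a path through $S_1^X$.

Given $X$, take $H$ as in the hypothesis, and let $\gamma$ be least such that $X\oplus Z\oplus H^\gamma$ computes a witness. Then $Y=H^\gamma$ solves the recursion along all of $\alpha$. As the pair is complementary, $\psi(X,Y)$ holds iff $S_1^X$ has a path.
\end{proof}

\begin{corollary}\label{cor:hyp}
For every $Z$, $\SUS$ holds in $\HYP(Z)$ and in the model of sets arithmetic in $Z$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:stop} inside the model. In the first case let $\alpha$ be a Harrison order relative to $Z$, and in the second let $\alpha=\omega$.
\end{proof}

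For $\HYP$ this is contained in \cite{TWW}.

\section{Closed submodels and the property of Baire}\label{sec:closed}

In this section $M$ is an $\omega$-model closed under join and $\leq_h$. Let $T$ be a tree and $\theta$ an arithmetic formula. A family $(Y_\sigma)_{\sigma\in T}$ \emph{solves $\theta$} if
\[
Y_\sigma=\{n:\theta(n,\sigma,(Y_\tau)_{\tau\succ\sigma})\}
\]
for all $\sigma\in T$. Evaluation maps are examples. Suppose $T\in M$ has no path in $M$. Then every nonempty subset of $T$ in $M$ has a $\preceq$-maximal element. Hence, if the parameters of $\theta$ are in $M$, then $M$ contains at most one solution. The same holds for solutions on the \emph{cone} $\{\tau\in T:\tau\succeq\sigma\}$ above any node.

\begin{definition}
Let $Z\in M$.
\begin{enumerate}
\item $Z$ is \emph{closed in $M$} if, whenever $T\in\HYP(Z)$ has no path in $M$ and the parameters of $\theta$ are in $\HYP(Z)$, every solution of $\theta$ on $T$ that is in $M$ is in $\HYP(Z)$.
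\item $M$ is \emph{tame over $Z$} if for each $W\in M$ there is $K\in\HYP(Z)$ which computes every $W$-computable member of $\HYP(Z)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
If $M$ is tame over $Z$, then $Z$ is closed in $M$.
\end{lemma}

\begin{proof}
Let $Y\in M$ solve $\theta$ on $T$, with $T$ and $\theta$ as in the definition. Take $K$ for $W=Y\oplus T$. Write $Y[\sigma]$ for the restriction of $Y$ to the cone above $\sigma$. The set $B=\{\sigma\in T:Y[\sigma]\not\leq_TK\}$ is in $M$. It suffices to show that $B$ is empty.

Otherwise let $\sigma$ be a maximal element of $B$. For each child $\tau$ of $\sigma$, $Y[\tau]$ is the unique $K$-computable solution on the cone above $\tau$. This describes $(Y_\tau)_{\tau\succ\sigma}$ arithmetically in $K$, $T$ and the parameters. One more application of $\theta$ gives $Y_\sigma$, so $Y[\sigma]\in\HYP(Z)$. But $Y[\sigma]\leq_TW$, so $Y[\sigma]\leq_TK$, a contradiction.
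\end{proof}

Next we recall the recursion behind the property of Baire. For $U\subseteq2^{<\omega}$, let $\overline U$ be the set of $p$ such that every extension of $p$ has an extension in $U$. Let $U^\perp$ be the set of $p$ with no extension in $U$. Call $U$ \emph{regular} if $U=\overline U$. Every $\overline U$ is regular, intersections of regular sets are regular, and regular sets are closed under extension.

A \emph{forcing family} for a Borel code $T$ is a family $(U_\sigma)_{\sigma\in T}$ such that
\[
U_\sigma=
\begin{cases}
\{p:[p]\subseteq C\}&\text{if $\sigma$ is a leaf labeled $C$,}\\
\overline{\bigcup_nU_{\sigma\concat n}}&\text{if $\sigma$ is a union node,}\\
\bigcap_nU_{\sigma\concat n}&\text{if $\sigma$ is an intersection node.}
\end{cases}
\]
This is a canonical form of the Baire decompositions of \cite[Section 3]{ADMSW}, and the next lemma is essentially proved there.

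\begin{lemma}[$\ACA$]\label{lem:truth}
Let $(U_\sigma)$ be a forcing family for $T$. Each $U_\sigma$ is regular. There is a sequence of dense sets, arithmetic in $T$ and the family, such that if $X$ meets all of them and $e$ is an evaluation map for $X$, then $e(\sigma)=1$ iff $X$ meets $U_\sigma$. Hence if $T$ is completely determined, it has a Baire approximation.
\end{lemma}

\begin{proof}
Regularity follows by transfinite induction. For a union node take the set $U_\sigma^\perp\cup\bigcup_nU_{\sigma\concat n}$, and for an intersection node take $U_\sigma\cup\bigcup_nU_{\sigma\concat n}^\perp$. The first is dense by the definition of $U_\sigma$, and the second by regularity of the $U_{\sigma\concat n}$.

Let $X$ meet all these sets. No real meets both $U_\tau$ and $U_\tau^\perp$. So $X$ meets $U_\sigma$ iff it meets some $U_{\sigma\concat n}$ in the union case, and iff it meets every $U_{\sigma\concat n}$ in the intersection case. Thus ``$X$ meets $U_\sigma$'' defines an evaluation map, which must equal $e$. For the last claim use $U_\lambda$, $U_\lambda^\perp$ and these dense sets.
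\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that every member of $M$ is hyperarithmetic in some $Z\in M$ such that $Z$ is closed in $M$ and $M$ contains a $\Delta^1_1(Z)$-generic. Then $M\models\CDPB$.
\end{theorem}

\begin{proof}
First we check $\LwCA$. Let $\langle\phi_n\rangle\in\HYP(Z)$ be a sequence of formulas that are completely determined in $M$, where $Z$ is closed in $M$. Each evaluation map lies in $\HYP(Z)$. Since $\HYP(Z)\models\LwCA$, the set of true $\phi_n$ is in $M$.

Now let $T\in\HYP(Z)$ be a completely determined Borel code in $M$, with $Z$ closed in $M$ and $G\in M$ a $\Delta^1_1(Z)$-generic. By $\LwCA$, $M$ contains the set of pairs $(\sigma,q)$ such that $q\concat G\in|T_\sigma|$. So it contains the family
\[
P_\sigma=\{p:\ q\concat G\in|T_\sigma|\text{ for all }q\succeq p\}.
\]
By Lemma \ref{lem:truth} it is enough to show that this is a forcing family.

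Suppose not, and let $\sigma$ be a maximal node at which the defining equation fails. Let $U$ be the set which that equation prescribes in place of $P_\sigma$. Then $U$ and $(P_\tau)_{\tau\succ\sigma}$ make up a forcing family for $T_\sigma$. As $Z$ is closed in $M$, this family is in $\HYP(Z)$. Every $q\concat G$ therefore meets its dense sets, and so
\[
q\concat G\in|T_\sigma|\iff q\concat G\text{ meets }U.
\]
Since $U$ is closed under extension, $U\subseteq P_\sigma$. Conversely, if $p\in P_\sigma$, then every $q\succeq p$ has an extension in $U$, so $p\in\overline U=U$. Thus $P_\sigma=U$, a contradiction.
\end{proof}

\section{Tagging trees}\label{sec:tag}

We now produce tame extensions. Lemmas \ref{lem:retag} and \ref{lem:stable} are a version of Steel's retagging lemma \cite{Steel}. In this section $p,q,r$ denote forcing conditions, and $s,t$ denote binary strings.

A \emph{node} is a nonempty string in $\omega^{<\omega}$, and a \emph{root} is a node of length one. The \emph{tags} are the elements of $L\cup\{\infty\}$, with $\infty$ on top. Recall that $0$ is the least element of $L$.

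\begin{definition}
A \emph{tagging} is a function $g$ from a set of nodes, closed under nonempty initial segments, to the tags, such that:
\begin{enumerate}
\item every root in the domain has tag $\infty$;
\item if $\sigma$ is a child of the node $\tau$, then $g(\sigma)<g(\tau)$ or $g(\sigma)=g(\tau)\in\{0,\infty\}$;
\item each node has at most one child with tag $\infty$.
\end{enumerate}
A \emph{condition} is a finite tagging, and $\cH$ is the space of taggings defined on all nodes.
\end{definition}

Every condition $p$ extends to a member of $\cH$, by giving the tag $0$ to all new nodes other than roots. So $\cH$ is the space of paths through a computable tree without leaves, and the sets $[p]=\{g\in\cH:p\subseteq g\}$ form a basis. For a computable set $A\subseteq\omega$ and $g\in\cH$, let
\[
Z_A(g)=\{\sigma:g(\sigma)\neq0\}\oplus\{\sigma:\sigma(0)\in A\text{ and }g(\sigma)=\infty\}.
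\]
For conditions $p,q$ and a standard limit $\xi$, write $p\approx^A_\xi q$ if they have the same domain and, for each $\sigma$ in it,
\begin{itemize}
\item $\min(p(\sigma),\xi)=\min(q(\sigma),\xi)$, and
\item if $\sigma(0)\in A$, then $p(\sigma)=\infty$ iff $q(\sigma)=\infty$.
\end{itemize}

\begin{lemma}\label{lem:retag}
If $p\approx^A_{\xi+\omega}q$ and $p'\supseteq p$, then there is $q'\supseteq q$ with $p'\approx^A_\xi q'$. Moreover, every new node to which $q'$ gives the tag $\infty$ is a root or has its first entry in $A$.
\end{lemma}

\begin{proof}
Choose $N\in\omega$ so large that, for all $\sigma\in\dom p'$, we have $N>|\sigma|$ and $\xi+(N-|\sigma|)$ exceeds every tag of $p'$ below $\xi+\omega$. Let $q'$ agree with $q$ on $\dom p$. For a new node $\sigma$, put $q'(\sigma)=p'(\sigma)$ if $p'(\sigma)<\xi+\omega$, or $\sigma$ is a root, or $\sigma(0)\in A$ and $p'(\sigma)=\infty$. Otherwise put $q'(\sigma)=\xi+(N-|\sigma|)$.

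Only clause (2) of the definition needs checking. Let $\sigma$ be new, with parent $\tau$. If $p'(\tau)<\xi+\omega$, both nodes have the same tags in $q'$ as in $p'$. If $\sigma(0)\in A$ and $p'(\sigma)=\infty$, both have tag $\infty$ in $q'$. In the remaining case
\[
q'(\tau)\geq\xi+(N-|\tau|)>\xi+(N-|\sigma|)\geq q'(\sigma).\qedhere
\]
\end{proof}

Call a Borel set $B\subseteq\cH$ \emph{$(A,\xi)$-stable} if $p\Vdash B$ and $p\approx^A_\xi q$ imply $q\Vdash B$. This property persists when $\xi$ increases.

\begin{lemma}\label{lem:stable}
For each computable $A$ and standard $\beta$ there is a standard limit $\xi$ such that all the sets $\{g:\Phi_e(Z_A(g)^{(\beta)})(n)=v\}$ are $(A,\xi)$-stable.
\end{lemma}

\begin{proof}
A condition forces $\{g:g(\sigma)\neq0\}$ iff $\sigma$ is a root or the condition gives $\sigma$ a nonzero tag. It forces $\{g:g(\sigma)=\infty\}$ iff $\sigma$ is a root or the condition gives $\sigma$ the tag $\infty$. So the sets determining the bits of $Z_A(g)$ are $(A,\omega)$-stable.

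A countable intersection of $(A,\xi)$-stable sets is $(A,\xi)$-stable. The complement of an $(A,\xi)$-stable set $B$ is $(A,\xi+\omega)$-stable. Indeed, suppose $p\approx^A_{\xi+\omega}q$ and $p$ does not force the complement. Then some $p'\supseteq p$ forces $B$. By Lemma \ref{lem:retag} so does some $q'\supseteq q$, and hence $q$ does not force the complement.

The sets in the statement are generated from the bits of $Z_A(g)$ by at most $\omega\cdot(\beta+1)$ rounds of these two operations. So one standard $\xi$ works for all of them.
\end{proof}

Fix $h\in\cH$ fully generic over $\emptyset$, and write $Z_A=Z_A(h)$. Then $Z_A\leq_Th$, so $\omega_1^{Z_A}=\ck$. If $A\subseteq B$, then $Z_A\leq_TZ_B$. By genericity, every node with tag $\infty$ has a child with tag $\infty$, and every node $\sigma$ has a child with each tag $\gamma\in L$ below $h(\sigma)$. Let
\[
T^i=\{\sigma:h(\langle i\rangle\concat\sigma)\neq0\}.
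\]
The nodes above $\langle i\rangle$ with tag $\infty$ trace out a path $f_i$ through $T^i$. Up to Turing degree, $Z_A$ is the join of $\langle T^i\rangle_{i\in\omega}$ and $\langle f_i\rangle_{i\in A}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The only path through $T^i$ in $\HYP(h)$ is $f_i$.
\item For each standard $\xi$, the function $\sigma\mapsto\min(h(\sigma),\xi)$ is in $\HYP(Z_\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along any other path, the tags eventually form a descending sequence in $L$. By Proposition \ref{prop:nopath} there is no such sequence in $\HYP(h)$.

(2) The set $Z_\emptyset$ tells us which nodes have $h(\sigma)\geq1$. For standard $\gamma\geq1$, we have $h(\sigma)\geq\gamma+1$ iff some child of $\sigma$ has tag at least $\gamma$. At limits we take intersections. So the sets $\{\sigma:h(\sigma)\geq\gamma\}$ for $\gamma\leq\xi$ are obtained from $Z_\emptyset$ by an arithmetic recursion along a computable well-order.
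\end{proof}

Let $G_i\in2^\omega$ be given by $G_i(n)=f_i(n)\bmod2$.

\begin{lemma}\label{lem:generic}
If $A$ is computable and $i\notin A$, then $G_i$ is $\Delta^1_1(Z_A)$-generic. In particular $f_i\notin\HYP(Z_A)$.
\end{lemma}

\begin{proof}
Let $D=\Phi_e(Z_A^{(\beta)})$ be a dense set of binary strings. For $g\in\cH$ let $D(g)=\{t:\Phi_e(Z_A(g)^{(\beta)})(t)=1\}$. Choose $\xi$ such that the sets $C_t=\{g:t\in D(g)\}$ are $(A,\xi)$-stable. Choose $p\subseteq h$, with $\langle i\rangle\in\dom p$, forcing that $D(g)$ is dense. Let $B$ be the set of $g$ for which some $\sigma$ has $g(\langle i\rangle\concat\sigma)=\infty$ and $\sigma\bmod2\in D(g)$. As $B$ is $\Delta^1_1$, it suffices to show that $p\Vdash B$.

Given $p_1\supseteq p$, let $\sigma$ be longest with $p_1(\langle i\rangle\concat\sigma)=\infty$, and put $s=\sigma\bmod2$. By the Baire category theorem, some $p_2\supseteq p_1$ forces $C_t$ for some $t\succeq s$. Apply Lemma \ref{lem:retag} to $p_1\approx^A_{\xi+\omega}p_1$ and the extension $p_2$. We get $q\supseteq p_1$ which forces $C_t$ and in which $\langle i\rangle\concat\sigma$ still has no child with tag $\infty$. Extend $q$ by a chain of new nodes with tag $\infty$ above $\langle i\rangle\concat\sigma$, choosing their parities to complete $s$ to $t$. The result forces $B$.
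\end{proof}

The following is the main property of the forcing.

\begin{theorem}\label{thm:tame}
For every computable $A$, the model $\HYP(Z_\omega)$ is tame over $Z_A$.
\end{theorem}

\begin{proof}
Let $W\leq_TZ_\omega^{(\beta)}$. Choose a standard limit $\xi$ such that the sets
\[
B_{e,n,v}=\{g:\Phi_e(Z_\omega(g)^{(\beta)})(n)=v\}
\]
are $(\omega,\xi)$-stable. Call a condition $q$ \emph{plausible} if $q\approx^A_{\xi+\omega}h\uhr\dom q$. Let $K$ be the join of the set of plausible conditions with $\{(q,e,n,v):q\Vdash B_{e,n,v}\}$. By Lemma \ref{lem:basic}(2) and (G1), $K\in\HYP(Z_A)$.

Suppose that $X\leq_TW$ and $X\in\HYP(Z_A)$. Write
\[
X=\Phi_e(Z_\omega^{(\beta)})=\Phi_d(Z_A^{(\gamma)}),
\]
where $\gamma$ is standard but may be much larger than $\beta$. Choose a standard limit $\zeta>\xi$ such that the sets $C_{n,v}=\{g:\Phi_d(Z_A(g)^{(\gamma)})(n)=v\}$ are $(A,\zeta)$-stable. Fix $p\subseteq h$ forcing that, for all $n$ and $v$, $g\in B_{e,n,v}$ iff $g\in C_{n,v}$.

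We claim that if $q\supseteq p$ is plausible and $q\Vdash B_{e,n,v}$, then $X(n)=v$. For each $n$, some $q\subseteq h$ is of this kind. So the claim lets $K$ compute $X$ by searching for such a $q$, which proves the theorem.

Put $v_0=X(n)$ and $v_1=v$. Take $q_0\subseteq h$ with $\dom q\subseteq\dom q_0$ and $q_0\Vdash B_{e,n,v_0}$. By Lemma \ref{lem:retag} there is $q_1\supseteq q$ with $q_0\approx^A_\xi q_1$. Both conditions extend $p$, and $q_j\Vdash B_{e,n,v_j}$ for $j=0,1$. We will raise their tags so that they cannot be told apart even at level $\zeta$.

Call $\sigma\in\dom q_0$ \emph{free} if $\sigma\notin\dom p$ and every initial segment of $\sigma$ in $\dom p$ has tag $\infty$ in $p$. Let $N$ exceed the lengths of all nodes in $\dom q_0$. For $j=0,1$ define
\[
r_j(\sigma)=
\begin{cases}
q_0(\sigma)&\text{if $\sigma$ is not free,}\\
q_j(\sigma)&\text{if $\sigma$ is free, and $q_j(\sigma)<\xi$ or $q_j(\sigma)=\infty$,}\\
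\zeta+(N-|\sigma|)&\text{otherwise.}
\end{cases}
\]
A node that is not free either lies in $\dom p$, or lies above a node to which $p$ gives a tag in $L$. In the second case neither $q_0$ nor $q_1$ gives it the tag $\infty$. Hence $r_j\supseteq p$, and $r_j$ gives the tag $\infty$ to exactly the same nodes as $q_j$.

To see that $r_j$ is a condition, it remains to check clause (2) for a node $\sigma$ and its parent $\tau$. If $\sigma$ is not free, then neither is $\tau$, and both have their tags from $q_0$. If $\sigma$ is free, then $\tau$ is free or has tag $\infty$ in $p$. So if $q_j(\tau)<\xi$ or $q_j(\sigma)=\infty$, both nodes keep their tags from $q_j$. Otherwise $r_j(\tau)\geq\zeta+(N-|\tau|)>r_j(\sigma)$.

Since $q_0$ and $q_1$ agree on tags below $\xi$, we have $r_j\approx^\omega_\xi q_j$. Therefore $r_j\Vdash B_{e,n,v_j}$, and as $r_j\supseteq p$, also $r_j\Vdash C_{n,v_j}$.

On the other hand, $r_0\approx^A_\zeta r_1$. The two agree on nodes that are not free. On a free node their tags are either equal or both at least $\zeta$. On nodes with first entry in $A$, they use the tag $\infty$ in the same places because $q_0$ and $q_1$ do. By stability, $r_0$ forces both $C_{n,v_0}$ and $C_{n,v_1}$. These sets are disjoint unless $v_0=v_1$, so the claim follows.
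\end{proof}

\section{$\CDPB$ does not imply weak $\Sigma^1_1$ choice}\label{sec:weak}

Let $\mathcal I$ be a nonempty family of computable subsets of $\omega$ which is directed under inclusion and has no largest member. Put
\[
M_{\mathcal I}=\bigcup_{A\in\mathcal I}\HYP(Z_A).
\]
This is an $\omega$-model closed under join and $\leq_h$, and it is contained in $\HYP(Z_\omega)$.

\begin{theorem}\label{thm:ideal}
$M_{\mathcal I}\models\CDPB$.
\end{theorem}

\begin{proof}
Let $A\in\mathcal I$. By Theorem \ref{thm:tame}, $M_{\mathcal I}$ is tame over $Z_A$, so $Z_A$ is closed in $M_{\mathcal I}$ by Lemma \ref{lem:tame}. There is some $i\in\bigcup\mathcal I\setminus A$. Then $G_i\in M_{\mathcal I}$, and $G_i$ is $\Delta^1_1(Z_A)$-generic by Lemma \ref{lem:generic}. Apply Theorem \ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\mathcal I$ be the family of finite sets. The model $M_{\mathcal I}$ satisfies $\CDPB$, and hence $\LwCA$. It contains the sequence $\langle T^i\rangle$, and by Lemma \ref{lem:basic} each $T^i$ has exactly one path in it, namely $f_i$. By Lemma \ref{lem:generic}, the sequence $\langle f_i\rangle_{i\in\omega}$ is not in $\HYP(Z_A)$ for any finite $A$. So $\wAC$ fails.
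\end{proof}

\section{$\DC$ does not imply Suslin's theorem}\label{sec:dc}

In the model just built, Suslin's theorem fails because comprehension fails. To restore choice, we add the paths in a sequence of length $\ck$ instead of $\omega$. The model then has enough reflection for $\DC$. It can still define its own construction, since the paths are unique.

For standard $\beta$ let $A_\beta=\{i:i<_L\beta\}$. Throughout this section, $M=M_{\mathcal I}$ for $\mathcal I=\{A_\beta:\beta<\ck\}$.

For any $\beta\in L$, a \emph{$\beta$-stage} is a set $Y$ with columns indexed by $L\uhr\beta$ such that, for each $i<_L\beta$,
\[
Y_i=g_i\oplus(Z_\emptyset\oplus Y^i)'
\]
for some path $g_i$ through $T^i$. This is an arithmetic property of $\beta$, $Y$ and $Z_\emptyset$. For standard $\beta$, let $\Theta_\beta$ be the $\beta$-stage in which $g_i=f_i$ for all $i$. Then $\Theta_\beta\in\HYP(Z_{A_\beta})$, and $\Theta_\gamma=(\Theta_\beta)^\gamma$ for $\gamma<\beta$.

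\begin{lemma}\label{lem:stages}
The stages in $M$ are exactly the $\Theta_\beta$ for standard $\beta$. Every member of $M$ is computable from one of them.
\end{lemma}

\begin{proof}
Let $Y\in\HYP(Z_{A_\gamma})$ be a $\beta$-stage, where $\gamma$ is standard. By Lemma \ref{lem:basic}, $g_i=f_i$ for all $i<_L\beta$. Since $f_\gamma\notin\HYP(Z_{A_\gamma})$, we have $\beta\leq_L\gamma$. So $\beta$ is standard, and $Y=\Theta_\beta$ by induction on the columns.

Now let $X\in\HYP(Z_{A_\gamma})$, with $\gamma>0$. Then $\Theta_\gamma$ computes $Z_{A_\gamma}$. By effective transfinite recursion, $\Theta_{\gamma+\delta}$ computes the jump hierarchy over $Z_{A_\gamma}$ along the interval $[\gamma,\gamma+\delta)$ of $L$. As $\omega_1^{Z_{A_\gamma}}=\ck$, one of these hierarchies computes $X$.
\end{proof}

\begin{proposition}\label{prop:DC}
$M\models\DC$.
\end{proposition}

\begin{proof}
Suppose $M\models\forall n\,\forall X\,\exists Y\,\eta(n,X,Y)$, with $\eta$ arithmetic. Being standard is $\Pi^1_1$, and $\Theta_\beta$ is uniformly $\Delta^1_1(h)$ for standard $\beta$. Say that a standard $\gamma>\beta$ \emph{answers} $\beta$ if for all $n$ and all $X\leq_T\Theta_\beta$ there is $Y\leq_T\Theta_\gamma$ with $\eta(n,X,Y)$. This relation is $\Pi^1_1(h)$.

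Fix a standard $\beta$. For each $n$ and each index of some $X\leq_T\Theta_\beta$, Lemma \ref{lem:stages} gives a standard $\gamma$ that works for this $n$ and $X$. Since $\omega_1^h=\ck$, $\Sigma^1_1$ bounding gives one standard $\gamma$ that answers $\beta$. By $\Pi^1_1$ uniformization there is a sequence $\beta_0<\beta_1<\cdots$ in $\HYP(h)$ in which each term answers the one before. By bounding again, its supremum $\delta$ is standard.

Let $\mathcal C$ be the collection of sets computable from some $\Theta_\gamma$ with $\gamma<\delta$. It is a Turing ideal, and it has an enumeration arithmetic in $\Theta_\delta$. For each $n$ and $X\in\mathcal C$ there is $Y\in\mathcal C$ with $\eta(n,X,Y)$. Taking the first such $Y$ in the enumeration at each step produces a solution to this instance of $\DC$. The solution is arithmetic in $\Theta_\delta$ and the parameters of $\eta$, so it is in $M$.
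\end{proof}

We call a function $F:2^\omega\to2^\omega$ \emph{Borel} if the set
\[
E_F=\{0^n1\concat X:n\in F(X)\}
\]
has a completely determined Borel code.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:ideal} and Proposition \ref{prop:DC}, $M\models\CDPB+\DC$. For $X\in M$, let $\beta(X)$ be the least $\beta$ with $X\leq_T\Theta_\beta$, and put $F(X)=\Theta_{\beta(X)}$. By Lemma \ref{lem:stages}, in $M$ the relation $F(X)=Y$ is defined by the arithmetic formula
\[
\exists\beta\in L\ \big(Y\text{ is a $\beta$-stage}\ \wedge\ X\leq_TY\ \wedge\ \forall\gamma<_L\beta\ X\not\leq_TY^\gamma\big).
\]
So $M$ sees $F$ as a total function with an arithmetic graph, and $E_F$ is $\Delta^1_1$ in $M$.

We show that $E_F$ has no Baire approximation in $M$. Suppose that $(U,V,\langle D_k\rangle)$ is one, and that it lies in $\HYP(Z_{A_\delta})$. Let $G=G_{\delta+1}$ and $B=A_\delta\cup\{\delta+1\}$. By Lemma \ref{lem:generic}, $G$ is $\Delta^1_1(Z_{A_\delta})$-generic. So each $0^n1\concat G$ lies in $U\cup V$ and in every $D_k$, and therefore
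\[
n\in F(G)\iff0^n1\concat G\in U.
\]
It follows that $F(G)\in\HYP(Z_B)$. But $G\not\leq_T\Theta_\delta$, so $\beta(G)>\delta$ and $F(G)$ computes $f_\delta$. As $\delta\notin B$, this contradicts Lemma \ref{lem:generic}.

Thus $\DPB$ fails in $M$. Since $\CDPB$ holds, $E_F$ has no completely determined code. So $F$ is not Borel and $\SUS$ fails.

Finally, let $e(X)$ be the least index that computes $X$ from $F(X)$. Order the reals of $M$ lexicographically by the pairs $(\beta(X),e(X))$. This is a well-ordering. The comparison of $X$ with $X^*$ is arithmetic in $X$, $X^*$, $F(X)$, $F(X^*)$ and $Z_\emptyset$, so the ordering is $\Delta^1_1$ in $M$. By Proposition \ref{prop:det} it has a determined Borel code.
\end{proof}

Since $M$ is a directed union of models $\HYP(Z)$, it also satisfies every $\Pi^1_2$ sentence that holds in all of them. So adding such sentences to $\DC$ does not help to prove $\SUS$.

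\begin{proof}[Proof of Theorem \ref{thm:B}]
The $\omega$-models of $\SUS+\LwCA$ are closed under $\leq_h$ because those of $\LwCA$ are. The theory holds in each $\HYP(Z)$ by Corollary \ref{cor:hyp}. It implies $\DCA$ by Proposition \ref{prop:DCA}, and it does not follow from $\DC$ by Theorem \ref{thm:A}. It does not imply $\DC$, because it follows from $\ATR$ and $\ATR$ does not prove $\DC$ \cite[Section VIII.5]{sosa}.
\end{proof}

\section{$\DPB$ does not imply $\ATR$}\label{sec:atr}

Corollary \ref{cor:hyp} gives models of $\SUS$ that contain no generics over themselves. We now combine $\SUS$ with $\CDPB$. The idea is to spoil every complementary pair that can be spoiled. The pairs that survive will satisfy Lemma \ref{lem:stop}.

Write $Z\sqsubseteq W$ if $Z\leq_hW$, $\omega_1^W=\ck$, and every tree in $\HYP(Z)$ with a path in $\HYP(W)$ has a path in $\HYP(Z)$. Then $\Sigma^1_1$ formulas with parameters in $\HYP(Z)$ are absolute between $\HYP(Z)$ and $\HYP(W)$. The relation is transitive. If $Z\sqsubseteq W$ and $Z\leq_hV\leq_hW$, then $Z\sqsubseteq V$.

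\begin{proof}[Proof of Theorem \ref{thm:D}]
The first sentence follows from Proposition \ref{prop:DCA} and the proof of Theorem \ref{thm:A}. For the second, we build $\emptyset=W_0\sqsubseteq W_1\sqsubseteq\cdots$ and let $M=\bigcup_n\HYP(W_n)$.

For even $n$, let $W_{n+1}=W_n\oplus G$, where $G\in2^\omega$ is fully generic over $W_n$. Then $W_n\sqsubseteq W_{n+1}$ by Proposition \ref{prop:nopath}.

For odd $n$, consider a pair $(S_0,S_1)$ of analytic codes in $\HYP(W_n)$. We use bookkeeping to ensure that each pair in $M$ is considered at some step. Ask whether there is a real $X$ such that $W_n\sqsubseteq W_n\oplus X$ and $\HYP(W_n\oplus X)$ contains no witness for $X$. If so, let $W_{n+1}=W_n\oplus X$ for such an $X$. Otherwise let $W_{n+1}=W_n$.

For each $n$, $\Sigma^1_1$ formulas with parameters in $\HYP(W_n)$ are absolute between $\HYP(W_n)$ and $M$. This has three consequences. First, in $M$ the order $L$ is well-founded and carries no jump hierarchy over $\emptyset$, so $\ATR$ fails. Second, the hypothesis of an instance of $\DC$ passes down from $M$ to any $\HYP(W_n)$ containing its parameters, and the conclusion passes back up. So $M\models\DC$. Third, each $W_n$ is closed in $M$, since the existence of a solution to a recursion is $\Sigma^1_1$ and solutions are unique in $M$. So $M\models\CDPB$ by Theorem \ref{thm:criterion}.

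It remains to check $\SUS$, from which $\DPB$ follows. Let $(S_0,S_1)$ be complementary in $M$ and considered at step $n$. The answer at that step was no, since otherwise the chosen $X$ would have no witness in $M$. Every $X\in M$ satisfies $W_n\sqsubseteq W_n\oplus X$, and so has a witness in $\HYP(W_n\oplus X)$. This witness is computable from $(X\oplus W_n)^{(\beta)}$ for some standard $\beta$. Now apply Lemma \ref{lem:stop} in $M$, with $\alpha=L$ and $Z=W_n$.
\end{proof}

\section{Regularity of analytic sets implies $\ATR$}\label{sec:analytic}

If analytic sets are required to have Baire approximations, the argument of Proposition \ref{prop:DCA} gives $\Sigma^1_1$ comprehension at once. The statements in Theorem \ref{thm:E} avoid this shortcut. Their reversals adapt the set-theoretic arguments which derive dominating reals from the regularity of $\boldsymbol\Sigma^1_2$ sets (see \cite[Chapters 2 and 9]{BJ}).

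We treat category and measure together, using two readings of the words \emph{small} and \emph{large}. For category, a set is small if it is disjoint from the intersection of a sequence of dense open sets. It is large if it contains the part of such an intersection that lies in some $[p]$. For measure, a set is small if it has open supersets of arbitrarily small measure. It is large if it has a closed subset of positive measure.

In either reading, $\ACA$ proves the following routine facts. No set is both small and large. The union of two small sets is small. Exchanging the two coordinates of the plane preserves smallness. If $N$ is large, then so is $N\times N$.

\begin{lemma}[$\ACA$]\label{lem:fubini}
If $R\subseteq2^\omega\times2^\omega$ is large, then $\{X:(X,Y)\in R\}$ is large for some $Y$.
\end{lemma}

\begin{proof}
For category, suppose $R\supseteq([p]\times[q])\cap\bigcap_nD_n$. For each $n$ and $s$, the set of $Y$ such that the section of $D_n$ at $Y$ intersects $[s]$ is dense and open. Take $Y\in[q]$ in all of these sets.

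For measure, let $C\subseteq R$ be closed, with $\mu(C)>\varepsilon>0$ for a rational $\varepsilon$. Write $C$ as the intersection of a decreasing sequence of clopen sets $C_n$. The set of $Y$ at which $C_n$ has a section of measure at least $\varepsilon$ is clopen and nonempty, and it decreases with $n$. Take $Y$ in all of these sets.
\end{proof}

\begin{lemma}[$\ACA$]\label{lem:dominate}
In either reading there are sets $N_g$, uniformly arithmetic in $g\in\omega^\omega$, such that:
\begin{enumerate}
\item for every sequence $\langle g_j\rangle$, the set $\bigcup_jN_{g_j}$ is small;
\item if $N$ is small, there is $d\in\omega^\omega$ such that $N_g\subseteq N$ implies $g(n)\leq d(n)$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For category, put $\hat g(j)=\max_{i\leq j}g(i)$. Let $N_g$ be the set of $X$ which are not identically $0$ on any interval $[j,j+\hat g(j)]$. It is closed and nowhere dense, which gives (1).

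For (2), let $N$ be disjoint from $\bigcap_nD_n$. Choose $0=k_0<k_1<\cdots$ and strings $t_n$ of length $k_{n+1}-k_n$ such that $[s\concat t_n]\subseteq D_0\cap\dots\cap D_n$ for every $s$ of length $k_n$. Put $d(n)=k_{n+1}$. Suppose $g(n)>d(n)$ for infinitely many $n$, and choose an infinite set of such $n$ with no two consecutive. Let $X$ copy $t_n$ on $[k_n,k_{n+1})$ for the chosen $n$, and equal $1$ elsewhere. Then $X\in\bigcap_nD_n$. Any interval of zeros in $X$ lies within one chosen $[k_n,k_{n+1})$. For $j$ in that range, $\hat g(j)\geq g(n)>k_{n+1}$. So $X\in N_g\setminus N$.

For measure, fix pairwise disjoint sets $I_{n,k}\subseteq\omega$ of size $n+1$. Let $B_{n,k}$ be the set of $X$ that vanish on $I_{n,k}$. Let $N_g$ be the set of $X$ lying in $B_{n,g(n)}$ for infinitely many $n$. For each $m$, the set $\bigcup_jN_{g_j}$ is covered by $\bigcup_j\bigcup_{n\geq m+j}B_{n,g_j(n)}$, which has measure at most $2^{1-m}$. This gives (1).

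For (2), let $C$ be a closed set of positive measure disjoint from $N$. Call $s$ \emph{good} if $\mu(C\cap[s])>0$. For good $s$, the set
\[
F_s(n)=\{k:\mu(C\cap[s]\cap B_{n,k})=0\}
\]
is finite. Indeed, if it has $m$ distinct elements, then $\mu(C\cap[s])\leq(1-2^{-n-1})^m$ by independence. Let $d(n)$ bound $F_s(n)$ for all good $s$ of length at most $n$. Suppose $g(n)>d(n)$ for infinitely many $n$. Then each good $s$ has, for arbitrarily large $n$, a good extension $t$ with $[t]\subseteq B_{n,g(n)}$. Iterating this produces a real in $C\cap N_g$, so $N_g\not\subseteq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Work in $\ACA$, and suppose that in one of the two readings every analytic set is small or large. Let $\alpha$ be a well-order with a greatest element, and let $Z\geq_T\alpha$. Let $J$ be the class of $\beta\in\alpha$ for which the jump hierarchy $H^\beta$ over $Z$ along $\alpha\uhr\beta$ exists. It is a $\Sigma^1_1$ initial segment of $\alpha$, and the hierarchies are unique and extend one another. To obtain $\ATR$ it suffices to show that $J$ is all of $\alpha$.

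For $\beta\in J$, let $N(\beta)$ be the union of the $N_g$ with $g\leq_TZ\oplus H^\beta$. These sets are small and increase with $\beta$. Their union $N$ is analytic, and so is
\[
R=\{(X,Y):\exists\beta\in J\ [\,Y\in N(\beta)\wedge\forall\gamma\leq_\alpha\beta\,(Y\in N(\gamma)\to X\in N(\gamma))\,]\}.
\]
If $Y\in N(\beta)$, then the section of $R$ at $Y$ is contained in $N(\beta)$. If $Y\notin N$, that section is empty. By Lemma \ref{lem:fubini}, $R$ is not large, so it is small.

If $X,Y\in N(\beta)$, then $\{\gamma\leq_\alpha\beta:X\in N(\gamma)\}$ and $\{\gamma\leq_\alpha\beta:Y\in N(\gamma)\}$ are final segments, so one contains the other. Hence $N\times N$ is covered by $R$ and its converse, and is small. So $N$ is not large, and therefore $N$ is small. By Lemma \ref{lem:dominate}, a single function $d$ eventually dominates every $g\leq_TZ\oplus H^\beta$, for every $\beta\in J$.

Being a jump hierarchy is a $\Pi^0_2$ property. By pairing a hierarchy with its least Skolem function, we get a $Z$-computable sequence of trees $P_\beta\subseteq\omega^{<\omega}$ with two properties. Every path through $P_\beta$ uniformly computes a jump hierarchy over $Z$ along $\alpha\uhr\beta$. If $H^\beta$ exists, then $Z\oplus H^\beta$ computes a path through $P_\beta$. By K\"onig's lemma, $\beta\in J$ iff for some $m$ the finitely branching tree
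\[
\{\sigma\in P_\beta:\forall n<|\sigma|\ \ \sigma(n)\leq d(n)+m\}
\]
is infinite. So $J$ exists as a set. Taking the leftmost path for the least such $m$, we see that $\langle H^\beta\rangle_{\beta\in J}$ exists too. If $\beta$ were the least element of $\alpha\setminus J$, then
\[
\{\langle n,\gamma\rangle:\gamma<_\alpha\beta\text{ and }n\in(Z\oplus H^\gamma)'\}
\]
would show that $\beta\in J$. This proves both reversals.

For the converse in the category case we use the classical unfolded Banach--Mazur game. Work in $\ATR$, and let $S$ be an analytic code for a set $A$. Players I and II alternately play nonempty binary strings $p_0,p_1,\dots$, each properly extending the one before. With $p_{2k}$, player I also plays a number $a_k$. Player I wins if $(p_{2k}\uhr(k+1),\langle a_0,\dots,a_k\rangle)\in S$ for every $k$. This game is closed, so it is determined \cite[V.8.2]{sosa}.

Fix a winning strategy. Consider a finite play $t$ that follows it, at which the opponent is to move, and a number $a$. Let $D_{t,a}$ consist of the strings incomparable with the last string of $t$, together with the strings that the strategy plays in reply to some move at $t$. If the opponent is player I, we count only moves whose number is $a$. Each $D_{t,a}$ is dense.

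Let $X$ meet all these sets. Any such play $t$ whose strings lie along $X$ can then be continued for another round along $X$, and the opponent's number, if there is one, can be prescribed. If the strategy is for I and $X$ extends its first move $p_0$, we obtain a play showing that $X\in A$. So $A$ is comeager in $[p_0]$. If the strategy is for II, then $S^X$ has no path, since I could defeat the strategy by playing that path along $X$. So $A$ is meager.
\end{proof}

Following \cite{AKY}, a set $A\subseteq[0,1]$ is \emph{Lebesgue regular} if for each $\varepsilon>0$ there are a compact $C$ and an open $U$ with $C\subseteq A\subseteq U$ and $\mu(U)-\mu(C)<\varepsilon$. Their Theorem 1 states that, over $\ATR$, all analytic sets are Lebesgue regular iff $\Sigma^1_1$ induction holds.

\begin{corollary}\label{cor:AKY}
Over $\ACA$, the Lebesgue regularity of all analytic sets is equivalent to $\ATR$ together with $\Sigma^1_1$ induction.
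\end{corollary}

\begin{proof}
A regular set is null or has a compact subset of positive measure. This dichotomy transfers from $[0,1]$ to $2^\omega$ by binary expansion, which preserves measure and is injective outside a countable set. So regularity of analytic sets implies $\ATR$ by Theorem \ref{thm:E}. Now apply \cite[Theorem 1]{AKY}.
\end{proof}

\section{Questions}\label{sec:q}

We have not located Suslin's theorem exactly with respect to the choice principles. Theorem \ref{thm:B} leaves one comparison open, and the same comparison is open for $\DPB$.

\begin{question}
Does $\SUS+\LwCA$ imply $\AC$? Does $\DPB$?
\end{question}

Our model of $\DPB+\neg\ATR$ was built to satisfy $\SUS$, but the property of Baire says little about sets concentrated on a meager set.

\begin{question}
Does $\DPB$ imply $\SUS$?
\end{question}

Theorem \ref{thm:C} excludes every consequence of $\CDPB$ that implies $\wAC$ in $\omega$-models. It does not exclude new principles strictly between $\LwCA$ and $\wAC$.

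\begin{question}
Is $\CDPB$ conservative over $\LwCA$ for sentences $\forall Z\,\psi(Z)$, where $\psi$ is built from $\Sigma^1_1$ formulas by connectives and number quantifiers?
\end{question}

Finally, our proofs of Theorems \ref{thm:A} and \ref{thm:C} use the fact that the generic paths supply Cohen reals. They do not address Westrick's principle that every completely determined Borel set is measurable \cite{West}.

\begin{question}
Can the models of Theorems \ref{thm:A} and \ref{thm:C} be chosen so that every completely determined Borel set is also measurable?
\end{question}

\end{document}
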